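# Minimax convergence for strongly competing Gross–Pitaevskii systems without gradient flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noris, Tavares, Terracini and Verzini constructed minimax solutions of a two-component Gross–Pitaevskii system and of its segregated limit. They proved that the levels and the optimal sets converge, and that at each level some limiting solution is a limit of approximate solutions of the system. We give a short proof of these results. One explicit gradient step, the same for finite and infinite coupling, replaces their two evolution equations. A convexity inequality replaces their uniform Palais–Smale argument, and shows that *every* limiting solution is a limit of approximate solutions.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^N$, $N=2,3$, be a smooth bounded domain. For scalar or vector functions, write $\|y\|^2=\int|\nabla y|^2$, $\langle y,y'\rangle=\int y\cdot y'$ and $|y|_2^2=\langle y,y\rangle$. Put
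$$
M=\{(u,v)\in H^1_0(\Omega)^2:\ |u|_2=|v|_2=1\},\qquad X=\{(u,v)\in M:\ u,v\ge0\}.
$$
Unless stated otherwise, **$X$ carries the $L^2$ metric**. For $z=(u,v)\in H_0^1(\Omega)^2$ and $0<\beta<\infty$, let
$$
J_\beta(z)=\frac12\|z\|^2+\frac14\int(u^4+v^4)+\frac\beta2\int u^2v^2,\qquad J_\infty=\sup_{\beta}J_\beta .
$$
Thus $J_\infty(z)=+\infty$ unless $uv=0$, in which case
$$
J_\infty(z)=J^*(u-v),\qquad J^*(w)=\frac12\|w\|^2+\frac14\int w^4 .
$$

For $\beta<\infty$, a point $z\in X$ is *critical for $J_\beta$* if, for some $\lambda,\mu\in\mathbb R$,
$$
S_\beta(z;\lambda,\mu):=\big(-\Delta u+u^3+\beta uv^2-\lambda u,\ -\Delta v+v^3+\beta u^2v-\mu v\big)=0 .
$$
It is *critical for $J_\infty$* if $uv=0$ and, for some $\lambda,\mu\in\mathbb R$, the function $w=u-v$ solves
$$
-\Delta w+w^3=\lambda w^+-\mu w^- . \tag{1}
$$
We abbreviate $S_\beta(z)=S_\beta(z;\hat\lambda_\beta(z),\hat\mu_\beta(z))$, where
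$$
\hat\lambda_\beta(z)=\|u\|^2+\int(u^4+\beta u^2v^2),\qquad \hat\mu_\beta(z)=\|v\|^2+\int(v^4+\beta u^2v^2).
$$

Let $\sigma(u,v)=(v,u)$, and call a map $f$ *odd* if $f\circ\sigma=-f$. The *genus* of a closed $\sigma$-invariant set $A\subset X$ is the least $m$ for which there is a continuous odd map $A\to\mathbb R^m\setminus\{0\}$. It is $\infty$ if there is no such $m$, and $0$ if $A=\emptyset$.

Fix $k\ge1$, and let $\mathcal F$ be the family of closed $\sigma$-invariant subsets of $X$ of genus at least $k$. For $0<\beta\le\infty$, put
$$
c_\beta=\inf_{A\in\mathcal F}\sup_AJ_\beta,\qquad \mathcal K_\beta=\{z\in X:\ z\text{ is critical for }J_\beta,\ J_\beta(z)=c_\beta\}.
$$
A set $A\in\mathcal F$ is *optimal* for $J_\beta$ if $\sup_AJ_\beta=c_\beta$. We write $\limsup A_n=\bigcap_m\overline{\bigcup_{n\ge m}A_n}$ for the set of subsequential limits of points $z_n\in A_n$.

Finally, $\mathcal K_*$ is the set of $L^2$ limits of sequences $z_n\in X$ such that, for some $\beta_n\to\infty$,
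$$
J_{\beta_n}(z_n)\to c_\infty\qquad\text{and}\qquad |S_{\beta_n}(z_n)|_2\to0 .
$$

### Results

**Theorem 1.** *For every $k\ge1$ the following hold.*

**(a)** *For $0<\beta\le\infty$, the level $c_\beta$ is finite and optimal sets exist. As $\beta\to\infty$, $c_\beta\to c_\infty$. If $\beta_n\to\infty$ and $A_n$ is optimal for $J_{\beta_n}$, then $\limsup A_n$ is optimal for $J_\infty$.*

**(b)** *For $0<\beta\le\infty$, the set $\mathcal K_\beta$ is compact in $H^1_0$ and meets every optimal set for $J_\beta$. In particular, it is nonempty.*

**(c)** *$\mathcal K_\infty\subset\mathcal K_*$. In particular, $\mathcal K_*\cap\mathcal K_\infty\ne\emptyset$.*

Part (c) follows from (b) and the next theorem, which involves no minimax structure and no nondegeneracy assumption.

**Theorem 2.** *Let $z\in X$ be critical for $J_\infty$, with multipliers $\lambda,\mu$, and put $\kappa=1+\max\{\lambda,\mu\}$. For each $\beta\in(0,\infty)$ there are $z_\beta\in X$ and $\lambda_\beta,\mu_\beta\in\mathbb R$ with*
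$$
S_\beta(z_\beta;\lambda_\beta,\mu_\beta)=2\kappa\,(z-z_\beta), \tag{2}
$$
*such that, as $\beta\to\infty$,*
$$
\|z_\beta-z\|\to0,\qquad \|S_\beta(z_\beta)\|\to0,\qquad J_\beta(z_\beta)\to J_\infty(z),\qquad(\lambda_\beta,\mu_\beta)\to(\lambda,\mu).
$$

### Previous work

Parts (a) and (b), and the assertion $\mathcal K_*\cap\mathcal K_\infty\neq\emptyset$, are the main results of Noris, Tavares, Terracini and Verzini [1, Theorems 1.3–1.5]. We use the arXiv numbering for [1] and [2].

For finite $\beta$, their proof constructs a nonlocal parabolic flow. This requires local existence by semigroup theory, conservation of mass, global existence, preservation of sign, and $L^2$-continuous dependence on the data. For $\beta=\infty$ they construct a different flow, which requires Lipschitz estimates for the multipliers. Each flow has its own Palais–Smale lemma, and a further Palais–Smale condition, uniform in $\beta$, connects the two problems.

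Dancer, Wang and Zhang [3] later proved the conjecture of [1] that limits of bounded families of exact solutions satisfy (1). See also Tavares and Terracini [4]. Given (a) and (b), this yields another proof that $\mathcal K_*\cap\mathcal K_\infty\ne\emptyset$, even with exact solutions, but through a much deeper analysis of the free boundary. We neither use nor reprove that result. In the converse direction, nondegenerate limiting solutions of related unconstrained problems have been continued to exact solutions in the radial and planar cases. See [5] and the account in [6].

### What is new

- **Part (b) is proved without a flow.** A step in a tangent direction cannot decrease either mass, so renormalizing cannot increase the energy. This remains true for the positive and negative parts of a scalar function. One explicit map therefore treats all $\beta\in(0,\infty]$.
- **Part (c) is proved by a single minimization.** Every critical point of $J_\infty$ becomes the unique global minimizer once an $L^2$ penalty is added. This improves the nonempty intersection of [1] to an inclusion. I have not found the inclusion, or Theorem 2, in the literature.

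The proofs of Theorems 1 and 2 use only basic facts about Sobolev spaces, the Lagrange multiplier rule, and the theorems of Rellich, Tietze and Borsuk–Ulam.

Several ideas are borrowed. The proof of (a) streamlines that of [1], using the description of genus by zeros of odd maps, as in [7]. General results on convergence of minimax values appear in [8, 9]. For $\beta=\infty$, the projected gradient in Section 3 is the vector field of [1]. A tangent step followed by normalization is a familiar numerical method for energy minimization [10, 11, 12], which we use here as an equivariant deformation. Approximating strict minimizers of a $\Gamma$-limit, and approximating subgradients by quadratic penalization, are classical devices [13, 14].

## 2. Levels and optimal sets: proof of Theorem 1(a)

**Lemma 3.** *Let $\beta_n\to\beta$ in $(0,\infty]$, and let $z_n=(u_n,v_n)\in X$ with $J_{\beta_n}(z_n)$ bounded.*

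*(i) Along a subsequence, $z_n$ converges weakly in $H^1_0$ and strongly in $L^4$ to some $z\in X$, and $J_\beta(z)\le\liminf J_{\beta_n}(z_n)$.*

*(ii) If moreover $\beta_n<\beta=\infty$ and $J_{\beta_n}(z_n)\to J_\infty(z)$, then along this subsequence $\|z_n-z\|\to0$ and $\beta_n\int u_n^2v_n^2\to0$.*

*Proof.* (i) The sequence is bounded in $H^1_0$, which embeds compactly in $L^4$. This gives the subsequence and $z\in X$. For each $0<b<\beta$,
$$
J_b(z)\le\liminf J_b(z_n)\le\liminf J_{\beta_n}(z_n).
$$
Now let $b\uparrow\beta$.

(ii) By the $L^4$ convergence, $\|z_n\|^2+\beta_n\int u_n^2v_n^2\to\|z\|^2$. Since $\|z\|\le\liminf\|z_n\|$, both claims follow. ∎

Taking $\beta_n=\beta$ shows that each sublevel set of $J_\beta$ in $X$ is compact, and that on it $L^2$ convergence implies $L^4$ convergence.

By definition, a closed invariant set $A$ belongs to $\mathcal F$ if and only if
$$
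\text{every continuous odd map } f:A\to\mathbb R^{k-1}\text{ has a zero.} \tag{3}
$$
Here $\mathbb R^0=\{0\}$. It suffices to check (3) for restrictions of continuous odd maps defined on all of $X$. Indeed, Tietze's theorem extends $f$ to a continuous map $F$ on $X$, and $(F-F\circ\sigma)/2$ is an odd extension.

**Lemma 4.** *Let $\beta_n\to\beta$ in $(0,\infty]$, let $A_n\in\mathcal F$, and suppose that $\sup_{A_n}J_{\beta_n}\to c<\infty$. Then $A=\limsup A_n$ belongs to $\mathcal F$, and $\sup_AJ_\beta\le c$.*

*Proof.* The set $A$ is closed and invariant, and Lemma 3 gives the bound. Let $f:X\to\mathbb R^{k-1}$ be continuous and odd. It has a zero $z_n\in A_n$ for each $n$. By Lemma 3 a subsequence converges, and its limit is a zero of $f$ in $A$. ∎

*Proof of Theorem 1(a).* Choose a $k$-dimensional subspace of $\{w\in H^1_0(\Omega):\int w=0\}$. Its unit sphere is compact and consists of sign-changing functions, so $|w^\pm|_2$ are bounded away from zero there. On this sphere the map
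$$
\psi(w)=\big(w^+/|w^+|_2,\ w^-/|w^-|_2\big)
$$
is continuous, $\psi(-w)=\sigma\psi(w)$, and $J_\infty\circ\psi$ is bounded. By Borsuk–Ulam, the image of $\psi$ satisfies (3). Hence $0\le c_\beta\le c_\infty<\infty$.

Lemma 4, applied with $\beta_n=\beta$ to a minimizing sequence of sets, gives an optimal set.

Since $c_\beta$ is nondecreasing, it has a limit $c\le c_\infty$ as $\beta\to\infty$. Let $\beta_n\to\infty$, let $A_n$ be optimal for $J_{\beta_n}$, and put $A=\limsup A_n$. Lemma 4 gives $A\in\mathcal F$ and
$$
c_\infty\le\sup_AJ_\infty\le c\le c_\infty .
$$
So $c=c_\infty$ and $A$ is optimal. ∎

## 3. One gradient step: proof of Theorem 1(b)

Fix $\beta\in(0,\infty]$, write $c=c_\beta$, and let $\Sigma$ be the compact set $\{z\in X:J_\beta(z)\le c\}$. The following notation treats both cases together. In it, $z=(u,v)\in\Sigma$ and $y\in H$.

| | $\beta<\infty$ | $\beta=\infty$ |
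|---|---|---|
| $H$ | $H^1_0(\Omega)^2$ | $H^1_0(\Omega)$ |
| $P(y)$ | $\frac14(y_1^4+y_2^4)+\frac\beta2y_1^2y_2^2$ | $\frac14y^4$ |
| $\pi(y)$ | $(\lvert y_1\rvert,\lvert y_2\rvert)$ | $(y^+,y^-)$ |
| $\tau y$ | $(y_2,y_1)$ | $-y$ |
| $e_1(z),\ e_2(z)$ | $(u,0),\ (0,v)$ | $u,\ -v$ |

Put
$$
I(y)=\frac12\|y\|^2+\int P(y),\qquad x=x(z)=e_1+e_2 .
$$
In both cases:

- $I=J_\beta\circ\pi$, $\pi(x)=z$ and $\|x\|=\|z\|$;
- $e_1,e_2$ are orthonormal in $L^2$;
- $z$ is critical if and only if $I'(x)=-\Delta x+P'(x)$ is a linear combination of $e_1,e_2$.

**Step 1: the direction.** Let $L=(-\Delta)^{-1}$ with Dirichlet conditions. It is bounded from $L^{4/3}$ to $H$. Define
$$
\Phi(z)=L\big(\ell_1e_1+\ell_2e_2-P'(x)\big),
$$
where $\ell_1,\ell_2\in\mathbb R$ are chosen so that $\langle\Phi(z),e_i\rangle=1$ for $i=1,2$. The matrix of this $2\times2$ linear system has entries
$$
\langle Le_i,e_j\rangle=\int\nabla Le_i\cdot\nabla Le_j .
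$$
It is the Gram matrix of two linearly independent vectors of $H$, so it is invertible.

The maps $z\mapsto e_i\in L^4$ and $z\mapsto P'(x)\in L^{4/3}$ are continuous on $\Sigma$. Hence so are $\ell_1,\ell_2$, and *$\Phi$ is continuous from $\Sigma$ into $H$ with its norm topology*.

Set $g=g(z)=x-\Phi(z)$. Then $g$ is bounded in $H$ and continuous into $L^2$, and
$$
\langle g,e_1\rangle=\langle g,e_2\rangle=0,\qquad -\Delta g=I'(x)-\ell_1e_1-\ell_2e_2 . \tag{4}
$$
Testing the last equation with $g$ gives
$$
I'(x)g=\|g\|^2 . \tag{5}
$$
If $g=0$, then $z$ is critical by (4). Conversely, if $z$ is critical, then $I'(x)g=0$, so $g=0$ by (5).

**Step 2: compactness.** *If $z_n\in\Sigma$, $J_\beta(z_n)\to c$ and $\|g(z_n)\|\to0$, then a subsequence converges in $H^1_0$ to a point of $\mathcal K_\beta$.*

Pass to a subsequence with $z_n\to z$ in $\Sigma$. Then
$$
x(z_n)=\Phi(z_n)+g(z_n)\to\Phi(z)\quad\text{in }H,
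$$
while $x(z_n)\to x(z)$ in $L^2$. Thus $g(z)=0$ and $x(z_n)\to x(z)$ in $H$. It follows that $J_\beta(z)=I(x(z))=c$ and $\|z_n\|\to\|z\|$, which proves the claim.

In particular, $\mathcal K_\beta$ is compact in $H^1_0$.

**Step 3: the deformation.** The functional $I$ is a continuous polynomial on $H$, so $I''$ is bounded on bounded sets. By (5) and Taylor's formula, there is $B\ge1$ such that
$$
I(x-tg)\le I(x)-t\|g\|^2+Bt^2\|g\|^2\qquad(z\in\Sigma,\ 0\le t\le1).
$$
Fix $t=1/(2B)$, and put $y=x-tg$ and $(p,q)=\pi(y)$. By (4), and since $u,v\ge0$,
$$
1=\langle y,e_1\rangle\le\langle p,u\rangle\le|p|_2,\qquad 1=\langle y,e_2\rangle\le\langle q,v\rangle\le|q|_2 .
$$
As $\pi$ is Lipschitz in $L^2$, the formula
$$
T(z)=\big(p/|p|_2,\ q/|q|_2\big)
$$
defines a continuous map $T:\Sigma\to X$. Dividing the components by numbers at least $1$ does not increase $J_\beta$. Therefore
$$
J_\beta(T(z))\le J_\beta(p,q)=I(y)\le J_\beta(z)-\frac t2\|g(z)\|^2 . \tag{6}
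$$

The map $T$ commutes with $\sigma$. Indeed, replacing $z$ by $\sigma z$ replaces $(e_1,e_2)$ by $(\tau e_2,\tau e_1)$. The linear isometry $\tau$ commutes with $L$ and $P'$, so $x$, $\Phi$, $y$ are replaced by $\tau x$, $\tau\Phi$, $\tau y$. Finally, $\pi\circ\tau=\sigma\circ\pi$.

**Step 4: conclusion.** Let $A$ be optimal. It is a closed subset of $\Sigma$, so $T(A)$ is compact and invariant. Composing odd maps with $T$ shows that $T(A)$ satisfies (3). Hence $\sup_AJ_\beta\circ T\ge c$, and we can choose $z_n\in A$ with $J_\beta(T(z_n))\ge c-1/n$. By (6),
$$
c-\frac1n+\frac t2\|g(z_n)\|^2\le J_\beta(z_n)\le c .
$$
Since $A$ is closed, Step 2 gives a point of $A\cap\mathcal K_\beta$. ∎

## 4. One minimization: proof of Theorem 2 and Theorem 1(c)

Let $z=(u,v)$ be critical for $J_\infty$, and put $w=u-v$. Testing (1) with $u$ and with $v$ gives
$$
\lambda=\|u\|^2+\int u^4>0,\qquad\mu=\|v\|^2+\int v^4>0 . \tag{7}
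$$

**Step 1: a convexity inequality.** We claim that
$$
J_\infty(z)\le J_\infty(y)+(\kappa-1)\,|y-z|_2^2\qquad\text{for all }y\in X . \tag{8}
$$
We may assume that $y=(p,q)$ satisfies $pq=0$. Put
$$
\tilde w=p-q,\qquad a=1-\langle u,\tilde w\rangle,\qquad b=1+\langle v,\tilde w\rangle .
$$
Then $a\ge1-\langle u,p\rangle\ge0$ and $b\ge1-\langle v,q\rangle\ge0$. Since $|w|_2^2=|\tilde w|_2^2=2$,
$$
a+b=2-\langle w,\tilde w\rangle=\tfrac12|\tilde w-w|_2^2\le|y-z|_2^2 .
$$
The functional $J^*$ is convex, and by (1) its derivative at $w$ is $\lambda u-\mu v$. Hence
$$
J^*(\tilde w)-J^*(w)\ge\langle\lambda u-\mu v,\tilde w-w\rangle=-\lambda a-\mu b\ge-\max\{\lambda,\mu\}\,|y-z|_2^2 .
$$
This is (8).

**Step 2: the approximate solutions.** By Lemma 3, the functional
$$
y\mapsto J_\beta(y)+\kappa|y-z|_2^2
$$
has a minimizer $z_\beta=(u_\beta,v_\beta)$ on $X$. Replacing the components of $y\in M$ by their absolute values preserves $J_\beta(y)$ and does not increase $|y-z|_2$. So $z_\beta$ also minimizes on $M$, and the Lagrange multiplier rule gives (2). Comparison with $y=z$ gives
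$$
J_\beta(z_\beta)+\kappa|z_\beta-z|_2^2\le J_\beta(z)=J_\infty(z). \tag{9}
$$

**Step 3: convergence.** Let $\beta_n\to\infty$. By (9) and Lemma 3(i), a subsequence of $z_{\beta_n}$ converges to some $y\in X$ with
$$
J_\infty(y)+\kappa|y-z|_2^2\le J_\infty(z).
$$
Together with (8), this forces $y=z$. Lemma 3(i) and (9) then give $J_{\beta_n}(z_{\beta_n})\to J_\infty(z)$ along the subsequence, so Lemma 3(ii) applies. As the sequence $\beta_n$ was arbitrary,
$$
J_\beta(z_\beta)\to J_\infty(z),\qquad\|z_\beta-z\|\to0,\qquad\beta\int u_\beta^2v_\beta^2\to0\qquad(\beta\to\infty).
$$
By (7), it follows that $\hat\lambda_\beta(z_\beta)\to\lambda$. Testing the first equation of (2) with $u_\beta$ gives
$$
\hat\lambda_\beta(z_\beta)-\lambda_\beta=2\kappa\langle u-u_\beta,u_\beta\rangle\to0 .
$$
The same argument applies to $\mu$. Hence $(\lambda_\beta,\mu_\beta)\to(\lambda,\mu)$, and
$$
S_\beta(z_\beta)=2\kappa(z-z_\beta)+\big((\lambda_\beta-\hat\lambda_\beta(z_\beta))u_\beta,\ (\mu_\beta-\hat\mu_\beta(z_\beta))v_\beta\big)\to0\quad\text{in }H^1_0 .
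$$
This proves Theorem 2. ∎

If $z\in\mathcal K_\infty$, then $J_\infty(z)=c_\infty$, so Theorem 2 gives $z\in\mathcal K_*$. By (b), $\mathcal K_\infty\ne\emptyset$. This proves (c) and completes the proof of Theorem 1. ∎

## 5. Complements

We also recover the two remaining results stated in the introduction of [1], namely Corollary 1.6 and Theorem 1.1. Both include convergence in Hölder norms. For that point we quote the same regularity theorem as [1] does. It played no role in Theorems 1 and 2.

Let $\alpha^*=1$ if $N=2$, and $\alpha^*=1/2$ if $N=3$.

> **Theorem** [2, Theorems 1.2 and 1.4]. Let $\beta_n\to\infty$, and let $z_n\in H_0^1(\Omega)^2$ have nonnegative components. Suppose that $z_n$ is bounded in $L^\infty$, that $\lambda_n,\mu_n$ are bounded, and that $S_{\beta_n}(z_n;\lambda_n,\mu_n)$ is bounded in $L^2$. Then a subsequence converges in $H^1\cap C^{0,\alpha}(\overline\Omega)$ for all $0<\alpha<\alpha^*$. For positive exact solutions this holds for all $0<\alpha<1$.

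For $z_n\in X$, the $L^\infty$ hypothesis follows from the others. Let $h_n$ be the first component of $S_{\beta_n}(z_n;\lambda_n,\mu_n)$. Then $-\Delta u_n\le\lambda_nu_n+h_n$, so the weak maximum principle gives
$$
0\le u_n\le L(\lambda_nu_n+h_n).
$$
The operator $L:L^2\to H^2\subset L^\infty$ is bounded, since $N\le3$. The same applies to $v_n$. This replaces the Brezis–Kato iteration of [1]. In particular, the quoted theorem applies to every sequence in the definition of $\mathcal K_*$.

**Corollary 5.** *In Theorem 2, $u_\beta,v_\beta>0$ in $\Omega$, and $z_\beta\to z$ in $C^{0,\alpha}(\overline\Omega)$ for all $0<\alpha<\alpha^*$.*

*Proof.* The convergence follows from the discussion above, because the limit is already identified. Since $z_\beta\in L^\infty$, equation (2) gives $-\Delta u_\beta+C_\beta u_\beta\ge2\kappa u\ge0$ for some constant $C_\beta>0$. As $u_\beta\ge0$ and $u_\beta\not\equiv0$, the strong maximum principle gives $u_\beta>0$. Likewise $v_\beta>0$. ∎

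Applying Theorem 2 and Corollary 5 to any $z\in\mathcal K_\infty$ gives [1, Corollary 1.6], with the multipliers signed as in (1).

**Corollary 6** (ground states). *Let $\beta_n\to\infty$, and let $z_n$ be a nonnegative minimizer of $J_{\beta_n}$ on $M$. A subsequence converges in $H^1_0\cap C^{0,\alpha}(\overline\Omega)$, for all $0<\alpha<1$, to a minimizer $(u,v)$ of $J_\infty$ on $M$, and $u-v$ solves (1).*

*Proof.* Take $k=1$. Every set $\{z,\sigma z\}$ with $z\in X$ belongs to $\mathcal F$, so $c_\beta=\min_XJ_\beta=\min_MJ_\beta$. By Theorem 1(a) and Lemma 3, a subsequence of $z_n$ converges in $H^1_0$ to a minimizer $z$ of $J_\infty$. The set $\{z,\sigma z\}$ is optimal, so $z$ is critical by Theorem 1(b) and symmetry. The $z_n$ are exact solutions with bounded multipliers, and they are positive by the strong maximum principle. The quoted theorem gives the Hölder convergence. ∎
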